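\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\hK}{\widehat K}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Localization for higher arithmetic K-theory\\ via projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of Tang's localization theorem for the higher arithmetic K-groups of regular arithmetic schemes with an action of $\mu_n$. By the five lemma, these groups inherit deformation invariance and a projective bundle formula from K-theory and Deligne-Beilinson cohomology, and these two properties imply purity. The proof uses no currents and no Riemann-Roch theorem, and it removes the hypothesis of properness. The equivariant Riemann-Roch formula for closed immersions and the arithmetic concentration isomorphism follow from it.

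\tableofcontents

\section{Introduction}

Let $X$ be a regular noetherian separated scheme, $Y$ a regular closed subscheme and $U=X\setminus Y$. Quillen \cite{Q} connected the K-groups of these three schemes by a long exact sequence, and Thomason \cite{Th1} extended his result to actions of group schemes. For the group scheme $\mu_n$ of $n$-th roots of unity it reads as follows.

\begin{thm}[Quillen, Thomason]\label{classical}
If $\mu_n$ acts on $X$ and preserves $Y$, there is an exact sequence
$$\cdots\to K_m(Y,\mu_n)\to K_m(X,\mu_n)\to K_m(U,\mu_n)\to K_{m-1}(Y,\mu_n)\to\cdots.$$
\end{thm}

To pass to Arakelov geometry, fix a regular arithmetic ring $(D,\Sigma,F_\infty)$. A $\mu_n$-equivariant arithmetic scheme is a quasi-projective $D$-scheme with smooth generic fibre, carrying a $\mu_n$-action and an equivariant very ample line bundle. Deligne and Soul\'e proposed to obtain higher arithmetic K-groups from the homotopy fibre of Beilinson's regulator. Burgos and Wang \cite{BW} represented the regulator by a simplicial map, and Tang \cite{T} used an equivariant version $\ch_g$ of this map to define groups $\hK_m(X,\mu_n)$ for $m\geq1$. His main result \cite[Theorem 1.3]{T} is the existence, for $X$ proper over $D$, of the exact sequence in the following theorem.

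\begin{thm}\label{main}
Let $X$ be a regular $\mu_n$-equivariant arithmetic scheme, not necessarily proper. Let $i:Y\hookrightarrow X$ be a regular equivariant closed subscheme, with complement $j:U\hookrightarrow X$. There is a canonical long exact sequence
$$\cdots\to\hK_m(Y,\mu_n)\xrightarrow{i_*}\hK_m(X,\mu_n)\xrightarrow{j^*}\hK_m(U,\mu_n)\to\hK_{m-1}(Y,\mu_n)\to\cdots$$
whose last terms are $\hK_1(Y,\mu_n)\to\hK_1(X,\mu_n)\to\hK_1(U,\mu_n)$. The natural maps $\hK_m\to K_m$ form a morphism from this sequence to that of Theorem~\ref{classical}.
\end{thm}

The content of the theorem is a purity isomorphism between $\hK_m(Y,\mu_n)$ and the arithmetic K-group of $X$ with supports in $Y$. Tang starts from the purity maps of K-theory and of Deligne-Beilinson cohomology. He then has to show that, after a correction by a Todd form, they commute with the regulator up to homotopy. This is a Riemann-Roch theorem at the level of spaces. His proof of it uses Deligne homology, the K-theory of complexes, Bismut's equivariant Bott-Chern singular current and the deformation to the normal cone.

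We avoid this homotopy by using only two operations, both of which commute \emph{strictly} with the regulator: pull-back, and tensor product with a hermitian line bundle. Pull-backs along the deformation to the normal cone replace $X$ by $\PP(N\oplus\OO_Y)$, where $N$ is the normal bundle, say of rank $r$. The complement of $Y$ is then a line bundle over $\PP(N)$. The groups of $\PP(N\oplus\OO_Y)$ and of $\PP(N)$ consist of $r+1$ and of $r$ copies of the group of $Y$, and the copy left over is the group with supports. The one calculation needed is the projective bundle formula for the cohomology of the fixed locus. It comes down to the fact that a nonzero polynomial of degree less than $r$ has fewer than $r$ roots. The Todd class appears only afterwards, and the Riemann-Roch formula becomes a byproduct.

The construction of Gysin maps from a deformation and a projective bundle formula is standard for oriented cohomology theories; see Morel-Voevodsky \cite{MV}, the work of Panin and Smirnov presented in \cite{P}, and D\'eglise \cite{Dg}. The groups with supports and the use of the deformation space in the present problem are taken from \cite{T}. The strict compatibility with tensor products is also noted there, in Section~5, after purity has been proved. Our contribution is to show that this compatibility suffices to carry out the standard construction directly on the fibre of the equivariant regulator.

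For $n=1$ there is another approach, through motivic stable homotopy theory and the six functors. In that setting Holmstrom and Scholbach \cite{HS,S} obtained localization, purity and a projective bundle formula for Arakelov motivic cohomology. Navarro \cite{N} constructed Gysin maps by viewing arithmetic K-theory as a module over K-theory. The proof of Theorem~\ref{main} does not use this machinery.

Section~\ref{s2} recalls the definitions and lists the classical results that we use. Section~\ref{s3} introduces supports and proves deformation invariance. Section~\ref{s4} proves purity and Theorem~\ref{main}, and then derives the Riemann-Roch formula. Section~\ref{s5} deduces the concentration isomorphism.

\section{Equivariant higher arithmetic K-groups}\label{s2}

From now on, a \emph{scheme} is a regular $\mu_n$-equivariant arithmetic scheme over $D$. Morphisms, subschemes, bundles and sheaves on schemes are equivariant, and we omit $\mu_n$ from the notation for K-groups. We write $V_g$ for the smooth complex variety of fixed points of $\mu_n(\C)$ in $V(\C)$. A bundle $E$ on $V$ splits over $V_g$ into its weight subbundles $E_l$, $l\in\Z/n\Z$. Fix a primitive $n$-th root of unity $\zeta$, and put $R_1=\R$ and $R_n=\C$ for $n>1$. Finally, $\PP(E)$ is the bundle of lines in $E$.

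\subsection{Deligne-Beilinson cohomology}

Let $M$ be a smooth complex variety. Burgos' complex $D^*(M,p)$ of forms with logarithmic singularities at infinity computes $H^*_\DD(M,\R(p))$ \cite{Bu}. The regulator takes values in a larger complex $\widetilde D^*(M,p)$. It is the total complex of the $D^*(M\times(\PP^1)^k,p)$, $k\geq0$, modulo the forms pulled back along a projection omitting one factor $\PP^1$, and their products with the Fubini-Study form of that factor. The natural map $D^*(M,p)\to\widetilde D^*(M,p)$ is a quasi-isomorphism (\cite[\S1]{BW}; see also \cite[\S1]{Fe}). We use three standard facts.

\begin{itemize}
\item[(D1)] For a closed subvariety $T\subset M$, the singular cohomology $H^k_T(M,\R)$ has a functorial mixed Hodge structure \cite{De}, and there is a functorial long exact sequence \cite{EV}
$$\cdots\to H^k_{\DD,T}(M,\R(p))\to H^k_T(M,\R(p))\oplus F^pH^k_T(M,\C)\to H^k_T(M,\C)\to\cdots.$$
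A bijective morphism of mixed Hodge structures is an isomorphism. Hence a pull-back which is bijective on all the $H^k_T(M,\R)$ is bijective on all the $H^k_{\DD,T}(M,\R(p))$.

\item[(D2)] Let $E$ be a bundle of rank $r$ on $M$, and let $x=c_1(\OO_{\PP(E)}(-1))$. Then \cite[\S8]{EV}
$$H^k_\DD(\PP(E),\R(p))=\bigoplus_{a=0}^{r-1}H^{k-2a}_\DD(M,\R(p-a))\,x^a,\qquad \sum_{a=0}^r(-1)^ac_a(E)x^{r-a}=0.$$

\item[(D3)] The wedge product with a closed $(q,q)$-form $\omega\in D^{2q}(M,q)$ is a morphism of complexes $\widetilde D^*(M,p)\to\widetilde D^{*+2q}(M,p+q)$. It induces the cup product with the class of $\omega$ \cite[\S3]{Bu}.
\end{itemize}

\subsection{Higher Bott-Chern forms and the equivariant regulator}

All metrics are $F_\infty$-invariant and smooth at infinity. The second condition means that the bundle and its metric extend to some smooth compactification. Every bundle has such a metric \cite[\S2]{BW}. The condition is preserved by pull-backs, sums and tensor products. It also passes to subbundles, because a subbundle extends once the corresponding rational section of a Grassmann bundle has been resolved.

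To an exact $k$-cube $\overline E$ of hermitian bundles on $M$, Burgos and Wang \cite[\S3]{BW} attach the Chern character form $\ch(\tr_k\lambda\overline E)$ on $M\times(\PP^1)^k$. Here $\lambda\overline E$ is a formal sum of cubes, made from the entries of $\overline E$ with their own metrics or with quotient metrics. The transgression $\tr_k$ is obtained by applying in each of the $k$ directions the operation
$$(\overline E{}'\to\overline E\to\overline E{}'')\longmapsto\big(\overline E{}'(1)\oplus\overline E(1)\big)/E',$$
where the right side carries the quotient metric. For a hermitian $k$-cube on a scheme $V$, put
\begin{equation}\label{chg}
\ch_g(\overline E)=\sum_{l\in\Z/n\Z}\zeta^l\,\ch(\tr_k\lambda\overline E_l),
\end{equation}
where $E_l$ has the restricted metric. In \cite{T} the metric is first averaged over $\mu_n(\C)$. Averaging makes the $E_l$ orthogonal and does not change the metric on any of them, so the form is the same.

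Let $B(V)$ be the realization of Waldhausen's simplicial set for the category of hermitian bundles on $V$, whose morphisms ignore the metrics. Let $A(V)$ be the realization of the simplicial abelian group associated with the chain complex
$$\bigoplus_{p\geq0}\widetilde D^{2p-*}(V_g,p)^\sigma\otimes_\R R_n,\qquad \sigma(\omega)=\overline{F_\infty^*\omega},$$
canonically truncated to degrees $\geq0$ and then shifted up by one. For $m\geq0$ we have
$$\pi_{m+1}B(V)=K_m(V),\qquad \pi_{m+1}A(V)=H_m(V):=\bigoplus_{p\geq0}H_\DD^{2p-m}(V_g,\R(p))^\sigma\otimes_\R R_n.$$
The entries of a $(k+1)$-simplex of $B(V)$, together with zeros, can be arranged into a $k$-cube \cite[\S4]{BW}. Applying (\ref{chg}) to this cube defines the regulator $\ch_g:B(V)\to A(V)$.

\begin{defn}[\cite{T}]
Let $\widehat B(V)$ be the homotopy fibre of $\ch_g$. For $m\geq1$, put $\hK_m(V)=\pi_{m+1}\widehat B(V)$.
\end{defn}

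We follow the usual convention that a bundle on $V$ is given together with its pull-backs to all schemes over $V$, and that tensor products are formed on each of these (``big vector bundles'', \cite[IV, \S10]{W}). Pull-back is then strictly functorial and commutes strictly with tensor products. Since Chern forms commute with pull-back, $\ch_g:B\to A$ is a natural transformation of functors to pointed spaces.

\begin{lem}\label{line}
For a hermitian line bundle $\overline L$ on $V$, the following square commutes strictly and is natural in $(V,\overline L)$:
$$\xymatrix{B(V)\ar[r]^-{\ch_g}\ar[d]_{\otimes\overline L}&A(V)\ar[d]^{\wedge\,\ch_g(\overline L)}\\ B(V)\ar[r]^-{\ch_g}&A(V).}$$
\end{lem}

\begin{proof}
The right arrow is defined by (D3). On a connected component of $V_g$, the bundle $L$ has a single weight $a$. Thus $(\overline E\otimes\overline L)_{l+a}=\overline E_l\otimes\overline L$ and $\ch_g(\overline L)=\zeta^a\ch(\overline L)$. Tensoring with $\overline L$ preserves orthogonal sums and quotient metrics, so it commutes with $\lambda$ and $\tr_k$ up to isometry. Chern character forms are multiplicative and invariant under isometry. Hence $\ch_g(\overline E\otimes\overline L)=\ch_g(\overline E)\wedge\ch_g(\overline L)$ for every cube $\overline E$.
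\end{proof}

The square induces endomorphisms of $K_m(V)$, $H_m(V)$ and $\hK_m(V)$ which commute with pull-back. We write them as $y\mapsto y\cdot\overline L$, and their iterates as $y\mapsto y\cdot\overline L{}^k$.

\subsection{Equivariant algebraic K-theory}

Let $\M(V)$ be the category of coherent sheaves on a scheme $V$. We use the following results of Thomason \cite[Theorems 2.7, 3.1, 4.1 and 5.7]{Th1}.

\begin{itemize}
\item[(K1)] Every object of $\M(V)$ has a finite resolution by bundles, so $K_m(V)=K_m(\M(V))$. For a closed subscheme $Z$, the functors $\M(Z)\to\M(V)\to\M(V\setminus Z)$ induce a homotopy fibre sequence.
\item[(K2)] Pull-back along the projection of a vector bundle is bijective on $K_m$.
\item[(K3)] Let $E$ have rank $r$ on $V$, with projection $\pi:\PP(E)\to V$. Then $(y_k)\mapsto\sum_{k=0}^{r-1}\pi^*y_k\cdot[\OO(-k)]$ is an isomorphism $K_m(V)^r\to K_m(\PP(E))$.
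\end{itemize}

\section{Arithmetic K-theory with supports}\label{s3}

A \emph{pair} $(V,Z)$ consists of a scheme and a regular closed subscheme. Define $K_{Z,m}(V)$, $H_{Z,m}(V)$ and $\hK_{Z,m}(V)$ as $\pi_{m+1}$ of the homotopy fibre of the restriction from $V$ to $V\setminus Z$, for the functors $B$, $A$ and $\widehat B$ respectively. The letter $F$ will denote any of $K$, $H$, $\hK$, with $m\geq0$ in the first two cases and $m\geq1$ in the third. We have $F_{V,m}(V)=F_m(V)$, and there is an exact sequence
\begin{equation}\label{supp}
\cdots\to F_{m+1}(V)\to F_{m+1}(V\setminus Z)\to F_{Z,m}(V)\to F_m(V)\to F_m(V\setminus Z).
\end{equation}
The truncation in $A$ has no effect in these degrees, so
$$H_{Z,m}(V)=\bigoplus_{p\geq0}H^{2p-m}_{\DD,Z_g}(V_g,\R(p))^\sigma\otimes_\R R_n.$$

The two iterated homotopy fibres of a strictly commutative square are homeomorphic, by exchanging the two path coordinates. Applied to the square formed by $\ch_g$ and restriction, this gives for $m\geq1$ an exact sequence of abelian groups
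\begin{equation}\label{reg}
K_{Z,m+1}(V)\to H_{Z,m+1}(V)\to\hK_{Z,m}(V)\to K_{Z,m}(V)\to H_{Z,m}(V).
\end{equation}

Call a family of maps, given for $F=K,H,\hK$ and all $m$, \emph{compatible} if it commutes with $\ch_g$ and with the other arrows of (\ref{reg}). Pull-backs and forgetting supports are compatible by naturality, and $y\mapsto y\cdot\overline L$ is compatible by Lemma~\ref{line}. So are sums and composites of compatible families, including families between finite direct sums of our groups. The five lemma gives:

\begin{lem}\label{five}
A compatible family which is bijective for $K$ and $H$ is bijective for $\hK$, and its inverse is compatible.\qed
\end{lem}

A morphism $f:(V',Z')\to(V,Z)$ is \emph{transversal} if $Z'=f^{-1}(Z)$ as schemes and the natural map $N_{Z'}\to f^*N_Z$ of normal bundles is an isomorphism.

\begin{prop}\label{inv}
Let $f:(V',Z')\to(V,Z)$ be transversal. Suppose that $Z$ is a vector bundle over $Z'$ and that the induced map $s:Z'\to Z$ is a section of it. Then $f^*:F_{Z,m}(V)\to F_{Z',m}(V')$ is bijective. In particular, $s^*:F_m(Z)\to F_m(Z')$ is bijective.
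\end{prop}

\begin{proof}
The last assertion is the case $V=Z$, $V'=Z'$. By Lemma~\ref{five} it suffices to treat $K$ and $H$.

By (K1), direct image gives an isomorphism $d:K_m(Z)\to K_{Z,m}(V)$, which we call d\'evissage. It satisfies the base change formula
\begin{equation}\label{bc}
f^*\circ d=d\circ s^*.
\end{equation}
Indeed, by the resolution theorem we may replace $\M(V)$ and $\M(V\setminus Z)$ in (K1) by the subcategories of sheaves Tor-independent of $f$, and $\M(Z)$ by the category of bundles. Direct images of bundles on $Z$ are Tor-independent of $f$, because a regular sequence defining $Z$ pulls back to a regular sequence defining $Z'$. Pull-back is exact on these categories and maps the fibre sequence of $(V,Z)$ to that of $(V',Z')$. This proves (\ref{bc}). Now $s^*$ is bijective by (K2), and hence so is $f^*$.

For $H$, note that the normal bundle of $Z_g$ in $V_g$ is the weight zero part of $N_Z$. Therefore $(V'_g,Z'_g)\to(V_g,Z_g)$ is transversal. Moreover, $Z'_g\to Z_g$ is a section of the weight zero part of the bundle $Z\to Z'$, so it is a homotopy equivalence. By the topological Thom isomorphism, $H^*_{Z_g}(V_g,\R)\to H^*_{Z'_g}(V'_g,\R)$ is bijective. We conclude by (D1).
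\end{proof}

\section{Arithmetic purity theorem}\label{s4}

\subsection{The statement}

\begin{thm}\label{purity}
For every pair $(X,Y)$ there is a canonical compatible family of isomorphisms
$$\theta:F_m(Y)\xrightarrow{\ \sim\ }F_{Y,m}(X),\qquad F=K,H,\hK,$$
which for $F=K$ is d\'evissage.
\end{thm}

Theorem~\ref{main} follows by using $\theta$ to replace $\hK_{Y,m}(X)$ with $\hK_m(Y)$ in (\ref{supp}). The natural transformation $\widehat B\to B$ maps the sequence (\ref{supp}) for $\hK$ to the one for $K$, and d\'evissage turns the latter into the sequence of Theorem~\ref{classical}.

\subsection{The case of the zero section}

\begin{prop}\label{pb}
Let $E$ be a bundle of rank $r$ on a scheme $Y$, with projection $\pi:\PP(E)\to Y$. Let $\overline L$ be $\OO(-1)$ with any metric. For every $a\geq0$, the map
$$F_m(Y)^r\to F_m(\PP(E)),\qquad (y_0,\dots,y_{r-1})\mapsto\sum_{k=0}^{r-1}\pi^*y_k\cdot\overline L{}^{a+k},$$
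is bijective.
\end{prop}

\begin{proof}
These maps form a compatible family. For $K$ they are bijective by (K3), since $L$ is invertible. By Lemma~\ref{five}, only $H$ remains. It is enough to prove bijectivity before taking $\sigma$-invariants, and over one connected component $T$ of $Y_g$.

Let $r_l$ be the rank of $E_l$ on $T$, so that $\sum r_l=r$. A line is fixed exactly when it lies in a weight space. The part of $\PP(E)_g$ over $T$ is therefore $\coprod_l\PP(E_l)$. On $\PP(E_l)$ the class of $\ch_g(\overline L)$ is $\zeta^le^{x_l}$, where $x_l=c_1(\OO(-1))$. Put $G=\bigoplus_pH_\DD^{2p-m}(T,\R(p))\otimes R_n$. By (D2), our map is
$$G^r\to\bigoplus_l\bigoplus_{b=0}^{r_l-1}G\,x_l^b,\qquad (y_k)\mapsto\Big(\sum_ky_k\,(\zeta^le^{x_l})^{a+k}\Big)_l.$$

Filter each copy of $G$, on both sides, by the sums over $p\geq q$. This filtration is finite by (D1). The Chern classes $c_b(E_l)$ with $b>0$ raise the filtration, so the relation in (D2) becomes $x_l^{r_l}=0$ on the associated graded. Our map is thus filtered, and its associated graded is the identity of $\operatorname{gr}G$ tensored with
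$$R_n^{\,r}\to\prod_lR_n[x]/(x^{r_l}),\qquad (u_k)\mapsto\Big(\sum_ku_k\,(\zeta^le^x)^{a+k}\Big)_l.$$

Suppose that $(u_k)$ is in the kernel of the last map. Since $\zeta^le^x$ has nonzero value and nonzero derivative at $x=0$, the polynomial $\sum_{k<r}u_kt^k$ vanishes to order at least $r_l$ at $t=\zeta^l$. The points $\zeta^l$ are distinct and $\sum r_l=r$, so the polynomial is zero. Both sides have dimension $r$, so the map is bijective. As the filtration is finite, the proposition follows.
\end{proof}

Now let $N$ be a bundle on $Y$. Put $P=\PP(N\oplus\OO_Y)$, with projection $\pi$ and zero section $s:Y=\PP(\OO_Y)\hookrightarrow P$. Choose a metric on $L=\OO_P(-1)$.

\begin{prop}\label{zero}
There is a compatible family of isomorphisms $\theta_0:F_m(Y)\to F_{Y,m}(P)$ which for $F=K$ is d\'evissage.
\end{prop}

\begin{proof}
By Lemma~\ref{five}, $F$ takes finite disjoint unions to direct sums. So we may assume that $N$ has constant rank $r$. Projection away from $Y$ makes $P\setminus Y$ a line bundle over $\PP(N)$, whose zero section is $\PP(N)\subset P$. By Proposition~\ref{inv}, the sequence (\ref{supp}) becomes
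$$F_{m+1}(P)\xrightarrow{\rm res}F_{m+1}(\PP(N))\to F_{Y,m}(P)\to F_m(P)\xrightarrow{\rm res}F_m(\PP(N)).$$
By Proposition~\ref{pb} for $N\oplus\OO_Y$ with $a=0$, every element of $F_m(P)$ has a unique expression
\begin{equation}\label{expand}
\pi^*y_0+\pi^*y_1\cdot\overline L+\dots+\pi^*y_r\cdot\overline L{}^r,\qquad y_k\in F_m(Y).
\end{equation}
By the same proposition for $N$ with $a=1$, the map res sends the subgroup $\{y_0=0\}$ bijectively onto $F_m(\PP(N))$. This has two consequences. First, res is surjective in every degree, so $F_{Y,m}(P)$ is its kernel. Second, this kernel is a complement to $\{y_0=0\}$. Hence
$$F_{Y,m}(P)\to F_m(P)\xrightarrow{\ y_0\ }F_m(Y)$$
is a compatible family of isomorphisms. Let $\theta_0$ be its inverse.

The map $L\to\pi^*(N\oplus\OO_Y)\to\pi^*N$ is a regular section of $Q=\pi^*N\otimes L^{-1}$ with zero scheme $Y$. Its Koszul complex and the projection formula give
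$$s_*y=\sum_{k=0}^r(-1)^k\pi^*\big(y\cdot[\Lambda^kN^\vee]\big)\cdot[L]^k\qquad\text{for }y\in K_m(Y).$$
The coefficient $y_0$ of this element is $y$. So $\theta_0$ is d\'evissage for $F=K$.
\end{proof}

\subsection{Proof of the statement}

\begin{proof}[Proof of Theorem~\ref{purity}]
Let $N$ be the normal bundle of $Y$ in $X$. Give $\A^1$, with coordinate $t$, the trivial action, and let $W$ be the blow-up of $X\times\A^1$ along $Y\times\{0\}$. The centre is regular and invariant, so $W$ is again a scheme in our sense. Its exceptional divisor is $P=\PP(N\oplus\OO_Y)$, its fibre over $t=1$ is $X$, and it contains $Y\times\A^1$ as a strict transform. We obtain morphisms of pairs
$$(P,Y)\xrightarrow{\ e_0\ }(W,Y\times\A^1)\xleftarrow{\ e_1\ }(X,Y).$$

Both are transversal. Indeed, if a regular sequence $f_1,\dots,f_r$ defines $Y$ locally in $X$, then the functions $f_k/t$ define $Y\times\A^1$ locally in $W$. They restrict to the $f_k$ on $X$, and to linear fibre coordinates on the open subset $N\subset P$. On $Y$, the maps $e_0$ and $e_1$ are the sections $t=0$ and $t=1$ of $Y\times\A^1\to Y$. By Proposition~\ref{inv}, $e_0^*$ and $e_1^*$ are bijective. Define $\theta$ as the composite of compatible isomorphisms
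$$F_m(Y)\xrightarrow{\ \theta_0\ }F_{Y,m}(P)\xrightarrow{(e_0^*)^{-1}}F_{Y\times\A^1,m}(W)\xrightarrow{\ e_1^*\ }F_{Y,m}(X).$$

Let $y\in K_m(Y)$, and let $\tilde y$ be its pull-back to $Y\times\A^1$. By (\ref{bc}), $e_0^*d(\tilde y)=d(y)=\theta_0(y)$ on $P$, and $e_1^*d(\tilde y)=d(y)$ on $X$. Thus $\theta=d$ for $F=K$.

The only choice made was the metric on $L$. Given two metrics $h_0$ and $h_1$, equip the pull-back of $L$ to $P\times\A^1$ with the metric $|1-t|^2h_0+|t|^2h_1$. It is induced by the embedding $(1-t,t):L\to L\oplus L$, so it is smooth at infinity. By Proposition~\ref{inv}, the restrictions $F_m(P\times\A^1)\to F_m(P)$ at $t=0$ and $t=1$ agree, both being inverse to pull-back along the projection. It follows that $z\cdot(L,h_0)=z\cdot(L,h_1)$ for all $z\in F_m(P)$. Hence $\theta$ is canonical.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Byproduct: Riemann-Roch for closed immersions}

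We now compute $\theta$ on $H$. For a bundle $E$, the equivariant Todd class is the invertible class
$$\Td_g(E)=\prod_{x}\frac{x}{1-e^{-x}}\cdot\prod_{l\neq0}\prod_{x'}\frac1{1-\zeta^{-l}e^{-x'}},$$
where $x$ runs over the Chern roots of $E_0$ and $x'$ over those of $E_l$. It satisfies
\begin{equation}\label{todd}
c_{\rm top}(E_0)\,\Td_g(E)^{-1}=\sum_k(-1)^k\ch_g(\Lambda^kE^\vee).
\end{equation}
Let $i_{g*}:H_m(Y)\to H_{Y,m}(X)$ be the usual Gysin map of $Y_g\subset X_g$ in Deligne-Beilinson cohomology. Such maps commute with transversal pull-back and satisfy the projection formula, and the class of the zero locus of a transversal section is the top Chern class (see \cite{Ja,Dg}).

\begin{thm}\label{rr}
For $\alpha\in H_m(Y)$ we have $\theta(\alpha)=i_{g*}(\Td_g(N)^{-1}\alpha)$. Consequently, for $y\in K_m(Y)$ and $m\geq0$,
$$\ch_g(d(y))=i_{g*}\big(\Td_g(N)^{-1}\ch_g(y)\big)\qquad\text{in }H_{Y,m}(X).$$
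\end{thm}

\begin{proof}
The map $\alpha\mapsto i_{g*}(\Td_g(N)^{-1}\alpha)$ commutes with transversal pull-back. As for $K$, we may therefore assume that $X=P$ and $i=s$. On $P_g$, the section of $Q$ used in Proposition~\ref{zero} is a transversal section of $Q_0$ with zero locus $Y_g$. Since $s^*Q=N$, the projection formula and (\ref{todd}) give, in $H_m(P)$,
\begin{align*}
s_{g*}(\Td_g(N)^{-1}\alpha)&=\pi^*\alpha\cdot c_{\rm top}(Q_0)\,\Td_g(Q)^{-1}\\
&=\sum_{k=0}^r(-1)^k\pi^*\big(\alpha\,\ch_g(\Lambda^kN^\vee)\big)\,\ch_g(L)^k.
\end{align*}
The coefficient $y_0$ of this element in (\ref{expand}) is $\alpha$, which proves the first assertion. The second holds because $\theta$ commutes with $\ch_g$.
\end{proof}

\begin{rem}
Thus $\theta$ lies over the same maps on K-theory and on cohomology as the purity isomorphism of \cite[Theorem 4.1]{T}. That isomorphism is defined after choosing a homotopy. We make no such choice, and we do not compare $\theta$ with the particular homotopy given by Bismut's current.
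\end{rem}

\section{Application: the concentration isomorphism}\label{s5}

Let $T\in R(\mu_n)=\Z[T]/(1-T^n)$ act on bundles by twisting the action with the character of weight one, and on forms by multiplication by $\zeta$. This commutes strictly with $\ch_g$, with pull-backs and with $\otimes\overline L$. Hence the sequence of Theorem~\ref{main} is a sequence of $R(\mu_n)$-modules. We recover the isomorphism of \cite[Theorem 5.2]{T}, by the argument given there, now without properness.

\begin{thm}
Let $X$ be a scheme, and let $\rho\subset R(\mu_n)$ be a prime ideal containing none of $1-T,\dots,1-T^{n-1}$. Then $i_*:\hK_m(X_{\mu_n})_\rho\to\hK_m(X)_\rho$ is bijective for all $m\geq1$.
\end{thm}

\begin{proof}
Put $U=X\setminus X_{\mu_n}$. By \cite[Proposition 3.1 and Th\'eor\`eme 2.1]{Th2}, the fixed point scheme $X_{\mu_n}$ is regular and $K_m(U)_\rho=0$ for all $m$. Since $U_g$ is empty, $\hK_m(U)=K_m(U)$ for $m\geq1$. It remains to localize the sequence of Theorem~\ref{main} at $\rho$.
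\end{proof}

\end{document}
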